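# Interval graph limits by rounding and tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Holmes and Janson proved that the limits of dense interval graphs are exactly the limits defined by random subintervals of $[0,1]$. They showed that the law of the interval can be normalized in any of three ways, and that under each normalization the limit depends continuously on the law. We prove the whole theorem from two elementary constructions. The only theorem we quote is the weak compactness of the set of probability measures on a triangle. The proof treats all normalizations at once, and it also gives a Hölder modulus of continuity.

## 1. The theorem

Graphs are finite, simple and nonempty. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. Intervals are closed, bounded and nonempty, and may be single points. The *interval graph* of a list $I_1,\dots,I_n$ of intervals has an edge $uv$ when $u\ne v$ and $I_u$ meets $I_v$.

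Let $t(F,G)$ be the probability that a uniformly random map $V(F)\to V(G)$ sends edges to edges. Put $\Gamma(G)=(t(F,G))_F$. This is a point of the metrizable product space $[0,1]^{\mathcal F}$, where $\mathcal F$ is the countable set of unlabelled graphs. An *interval graph limit* is a limit of $\Gamma(G_n)$, where the $G_n$ are interval graphs and $v(G_n)\to\infty$. These limits form the closed set
$$
\mathcal I_\infty=\bigcap_{N\ge1}\overline{\{\Gamma(G):G\text{ is an interval graph with }v(G)\ge N\}}.
$$

If $\mu$ is the law of a random interval, take independent samples $I_u$, $u\in V(F)$, and put
$$
t(F,\mu)=\mathbb P\bigl(I_u\cap I_v\neq\emptyset\text{ for all }uv\in E(F)\bigr),\qquad \Gamma(\mu)=(t(F,\mu))_F .
$$

Let $\mathcal S=\{[a,b]:0\le a\le b\le1\}$, viewed as a triangle in the plane. Let $\mathcal P$ be the set of Borel probability measures on $\mathcal S$. It carries the weak topology, the weakest one in which $\mu\mapsto\int f\,d\mu$ is continuous for every continuous $f$. Write $\mu_L$ and $\mu_R$ for the laws of the two endpoints, and $\lambda$ for Lebesgue measure on $[0,1]$. For $0\le\theta\le1$, put
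$$
\mathcal P_\theta=\{\mu\in\mathcal P:\ \theta\mu_L+(1-\theta)\mu_R=\lambda\}.
$$

**Theorem.** *For every $\theta\in[0,1]$, the restriction of $\Gamma$ to $\mathcal P_\theta$ is continuous, and*
$$
\mathcal I_\infty=\Gamma(\mathcal P)=\Gamma(\mathcal P_\theta).
$$

The sets $\mathcal P_1,\mathcal P_0,\mathcal P_{1/2}$ are called $\mathcal P_L,\mathcal P_R,\mathcal P_m$ by Diaconis, Holmes and Janson. These three cases together are exactly their main theorem [2, Theorem 3.1].

## 2. Earlier proofs and what is new

The simplest earlier proof that I know is the original one [2, §§5–6]. It obtains $\Gamma(\mathcal P)\subseteq\mathcal I_\infty$ from the Lovász–Szegedy theorem that graphs sampled from a kernel converge to it [6]. It obtains continuity by locating the discontinuities of the intersection kernel, passing to weak limits of product measures, and applying the mapping theorem for almost everywhere continuous functions. For the reverse inclusion, it perturbs and respaces the endpoints, extracts a convergent subsequence of empirical measures, and identifies the marginals of the limit.

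Janson [5, Theorem 4.1] uses the same argument for interval orders. Coregliano and Razborov [1, §7.4] treat the normalization $\mu_L=\lambda$ by a different route, within their general theory of limits of models of universal theories.

The new idea here is to approximate $\Gamma$ by *continuous maps $\mathcal P\to\mathcal I_\infty$*, obtained by randomly rounding the endpoints. One union bound shows that these maps converge to $\Gamma$ pointwise on $\mathcal P$ and uniformly on $\mathcal P_\theta$. This proves the inclusion $\Gamma(\mathcal P)\subseteq\mathcal I_\infty$ and the continuity together. A tiling of $[0,1]$ then turns any finite list of intervals into a measure that is already exactly normalized.

| Assertion | Ingredients in [2] | Ingredients here |
|---|---|---|
| $\Gamma(\mathcal P)\subseteq\mathcal I_\infty$ | Convergence theorem for sampled graphs | Rounding |
| Continuity | Discontinuity set, weak convergence of products, mapping theorem | The same rounding |
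| $\mathcal I_\infty\subseteq\Gamma(\mathcal P_\theta)$ | Perturbation, a respacing for each normalization, limits of marginals, compactness | One tiling, compactness |

Thus the proof needs no theorem about graph limits, no law of large numbers or concentration bound, and no form of the portmanteau theorem. It shares one textbook fact with [2]:

> The Borel probability measures on a compact metric space form a compact metrizable space in the weak topology [7, Theorem II.6.4].

The use of compactness and of evenly spaced endpoints comes from [2]. Spreading points over cells to obtain exactly uniform marginals is familiar from permutation limits [4]. Random rounding is a classical numerical device [3].

Section 3 contains the entire proof. Section 4 gives two by-products, one of which is a quantitative form of the continuity that I have not seen elsewhere.

## 3. The proof

We use two immediate observations. First,
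$$
[a,b]\text{ meets }[a',b']\iff a\le b'\text{ and }a'\le b. \tag{1}
$$
Second, if $G$ is the interval graph of $I_1,\dots,I_n$ and $\nu=\frac1n\sum_v\delta_{I_v}$ is the empirical law of the list, then
$$
|t(F,G)-t(F,\nu)|\le e(F)/n. \tag{2}
$$
Indeed, the two events differ only if both ends of some edge of $F$ are sent to the same vertex of $G$.

### Rounding: from measures to graphs

Let $q>0$ be real. Let $[L,R]$ have law $\mu\in\mathcal P$, and let $U$ be an independent uniform point of $[0,1]$. Define $\mu^{(q)}$ to be the law of the interval
$$
\bigl[\lfloor qL-U\rfloor,\ \lfloor qR+U\rfloor\bigr].
$$
Throughout, $(L',R',U')$ denotes an independent copy of $(L,R,U)$.

**Lemma 1.** *The map $\mu\mapsto\Gamma(\mu^{(q)})$ is continuous on $\mathcal P$ and takes values in $\mathcal I_\infty$. Moreover,*
$$
0\le t(F,\mu^{(q)})-t(F,\mu)\le 2e(F)\,\mathbb P(0<L-R'<3/q). \tag{3}
$$

*Proof.* The rounded interval is one of the finitely many intervals $[i,j]\subseteq[-1,q+1]$ with integer endpoints. Hence $t(F,\mu^{(q)})$ is a fixed polynomial in their probabilities, which are
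$$
p_{ij}(\mu)=\int_{\mathcal S}\lambda\bigl([0,1]\cap[qa-i-1,\,qa-i]\cap[j-qb,\,j+1-qb]\bigr)\,d\mu(a,b).
$$
The integrand is continuous in $(a,b)$, so $p_{ij}$ is continuous by the definition of the weak topology. This proves the first claim.

List each $[i,j]$ exactly $\lceil np_{ij}(\mu)\rceil$ times. As $n\to\infty$, the proportions in this list tend to $p_{ij}(\mu)$. By (2) and the continuity of polynomials, the interval graphs of these lists converge to $\Gamma(\mu^{(q)})$. This proves the second claim.

Finally,
$$
L\le R'\ \Longrightarrow\ \lfloor qL-U\rfloor\le\lfloor qR'+U'\rfloor\ \Longrightarrow\ L-R'<3/q .
$$
By (1), rounding therefore never destroys an intersection between two independent samples. It creates one only if $L-R'$ or $L'-R$ lies in $(0,3/q)$. A union bound over the edges of $F$ gives (3). ∎

### Tiling: from graphs to measures

**Lemma 2.** *Let $\nu$ be the empirical law of a list $[a_1,b_1],\dots,[a_n,b_n]$, and let $\theta\in[0,1]$. Then $\Gamma(\nu)=\Gamma(\mu)$ for some $\mu\in\mathcal P_\theta$.*

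*Proof.* Sort the $2n$ endpoints, putting left endpoints first in case of ties. In this order, cut $[0,1]$ into consecutive closed tiles: a tile $A_v$ of length $\theta/n$ for each $a_v$, and a tile $B_v$ of length $(1-\theta)/n$ for each $b_v$. A tile of length zero is a point. Then $A_v$ precedes $B_w$ if and only if $a_v\le b_w$.

Choose a label $v$ uniformly, and then choose $L\in A_v$ and $R\in B_v$ uniformly and independently. Since $A_v$ precedes $B_v$, we have $L\le R$. Let $\mu$ be the law of $[L,R]$. The measure $\theta\mu_L+(1-\theta)\mu_R$ spreads uniformly over each tile a mass equal to the tile's length, so it equals $\lambda$.

Consider two independent samples $[L,R]$ and $[L',R']$ with labels $v$ and $w$, possibly equal. At least one of $A_v,B_w$ has positive length, so $L\ne R'$ almost surely. Hence, almost surely, $L\le R'$ if and only if $a_v\le b_w$. By symmetry and (1), the samples almost surely meet exactly when $[a_v,b_v]$ and $[a_w,b_w]$ do. Thus $\Gamma(\mu)=\Gamma(\nu)$. ∎

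### Proof of the theorem

As $q\to\infty$, the event in (3) decreases to the empty set. So $\Gamma(\mu^{(q)})\to\Gamma(\mu)$ for every $\mu\in\mathcal P$. Since $\mathcal I_\infty$ is closed, $\Gamma(\mathcal P)\subseteq\mathcal I_\infty$.

If $\mu\in\mathcal P_\theta$, one of the independent variables $L,R'$ has density at most $2$, because $\max(\theta,1-\theta)\ge\frac12$. Conditioning on the other variable turns (3) into
$$
0\le t(F,\mu^{(q)})-t(F,\mu)\le 12\,e(F)/q. \tag{4}
$$
On $\mathcal P_\theta$, each $t(F,\cdot)$ is thus a uniform limit of continuous functions, so $\Gamma$ is continuous there.

The set $\mathcal P_\theta$ is closed in the compact space $\mathcal P$, since it is defined by the equations $\int(\theta f(a)+(1-\theta)f(b))\,d\mu=\int f\,d\lambda$ for $f\in C[0,1]$. Its continuous image $\Gamma(\mathcal P_\theta)$ is therefore closed. By (2) and Lemma 2, every interval graph limit lies in the closure of this image. Hence
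$$
\mathcal I_\infty\subseteq\Gamma(\mathcal P_\theta)\subseteq\Gamma(\mathcal P)\subseteq\mathcal I_\infty . \qquad\blacksquare
$$

## 4. Two by-products

Neither result in this section is needed for the theorem.

### A modulus of continuity

Let $d(\mu,\nu)$ be the Wasserstein distance on $\mathcal P$. It is the infimum of $\mathbb E(|L-\tilde L|+|R-\tilde R|)$ over all couplings of $[L,R]\sim\mu$ and $[\tilde L,\tilde R]\sim\nu$.

**Proposition 3.** *For all $\theta\in[0,1]$, all $\mu,\nu\in\mathcal P_\theta$ and all graphs $F$,*
$$
|t(F,\mu)-t(F,\nu)|\le 7\sqrt{v(F)\,e(F)\,d(\mu,\nu)}.
$$
*For $\theta\in\{0,1\}$, the exponent $\frac12$ of $d(\mu,\nu)$ cannot be increased, even when $F$ is the path with two edges.*

*Proof.* We may assume that $e(F)>0$ and $d(\mu,\nu)>0$. Round two coupled intervals using the same $U$. For either choice of sign,
$$
\mathbb P(\lfloor x\pm U\rfloor\ne\lfloor y\pm U\rfloor)\le|x-y|.
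$$
So the rounded intervals differ with probability at most $q\,\mathbb E(|L-\tilde L|+|R-\tilde R|)$. Take an independent such pair for each vertex of $F$, and take the infimum over couplings. Together with (4), this gives
$$
|t(F,\mu)-t(F,\nu)|\le q\,v(F)\,d(\mu,\nu)+12\,e(F)/q.
$$
Minimizing over $q>0$ proves the bound, since $2\sqrt{12}<7$.

For sharpness, take $\theta=1$; the case $\theta=0$ follows by reflection. Let $0<\varepsilon<\frac12$, and cut $[0,1]$ into four blocks at $\frac12-\varepsilon$, $\frac12$ and $\frac12+\varepsilon$. Define $\mu$ and $\nu$ by taking $L$ uniform and letting $R$ depend on the block containing $L$, as in the table. The *degree* of an interval is the probability that an independent sample meets it.

| | Block 1 | Block 2 | Block 3 | Block 4 |
|---|---|---|---|---|
| $R$ under $\mu$ | $\frac12$ | $1$ | $\frac12+\varepsilon$ | $1$ |
| $R$ under $\nu$ | $\frac12$ | $\frac12+\varepsilon$ | $1$ | $1$ |
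| Degree under $\mu$ (a.s.) | $\frac12$ | $1$ | $2\varepsilon$ | $\frac12$ |
| Degree under $\nu$ (a.s.) | $\frac12$ | $\frac12+\varepsilon$ | $\frac12+\varepsilon$ | $\frac12$ |

Exchanging blocks 2 and 3 by translating $L$, with $R$ fixed, shows that $d(\mu,\nu)\le2\varepsilon^2$. If $F$ is the path with two edges, then $t(F,\cdot)$ is the mean squared degree. Therefore
$$
t(F,\mu)-t(F,\nu)=\varepsilon\bigl(1+4\varepsilon^2-2(\tfrac12+\varepsilon)^2\bigr)=2\varepsilon(\tfrac12-\varepsilon)^2 ,
$$
which is asymptotic to $\varepsilon/2$ as $\varepsilon\to0$. ∎

### The convergence criterion

Lemma 1 also recovers the companion result [2, Theorem 3.2] and the sufficiency part of [2, Theorem 5.1].

**Proposition 4.** *Suppose that $\mu_n\to\mu$ in $\mathcal P$, and that $\mu_L$ and $\mu_R$ have no common atom. Then $\Gamma(\mu_n)\to\Gamma(\mu)$. In particular, if $\mu_n$ is the empirical law of $n$ intervals with interval graph $G_n$, then $\Gamma(G_n)\to\Gamma(\mu)$.*

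*Proof.* For any law in $\mathcal P$, put
$$
c_q=\mathbb P\bigl(\,|\lfloor qL-U\rfloor-\lfloor qR'+U'\rfloor|\le3\,\bigr).
$$
This is a polynomial in the $p_{ij}$, so it is a continuous function on $\mathcal P$. It satisfies
$$
\mathbb P(0<L-R'<3/q)\le c_q\le\mathbb P(|L-R'|<6/q).
$$
Applying Lemma 1 to $\mu_n$ and to $\mu$, with $q$ fixed, gives
$$
\limsup_{n\to\infty}|t(F,\mu_n)-t(F,\mu)|\le2e(F)\,c_q(\mu).
$$
As $q\to\infty$, the right side tends to zero, because under $\mu$ we have $\mathbb P(L=R')=\sum_x\mu_L\{x\}\mu_R\{x\}=0$. The last assertion follows from (2). ∎
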